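\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bP}{\mathbf P}
\newcommand{\bW}{\mathbf W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[Representation type of quantum affine algebras]
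{Exchange relations and the representation type\\ of quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the category of finite--dimensional representations of an
untwisted quantum affine algebra is strictly wild. This settles a question
recorded by Hernandez. The same holds for every block of the category, and for
every monoidal Serre subcategory which categorifies a cluster algebra with a
mutable vertex; in each case modules built from two simple objects suffice. We
also show that every punctual Hilbert scheme is, up to nilpotents, the moduli
space of the $\ell$--highest weight modules with some fixed $q$--character, and
that these moduli spaces have all reduced singularities defined over $\mathbb Q$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cF$ be the category of finite--dimensional representations of a quantum
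affine algebra. A great deal is known about its simple objects. They were
classified in \cite{CP1} and sorted into blocks in \cite{EM}, \cite{CM}. Many of
their tensor products are governed by cluster algebras, as was discovered in
\cite{HL1} and proved in increasing generality in \cite{Nak}, \cite{HL2},
\cite{Qin}, \cite{BC}, \cite{KKOP2}. Far less is known about the indecomposable
objects. In the introduction of \cite{H2}, Hernandez lists two basic problems as
open. The first is to decide whether $\cF$ is tame or wild. The second is to
classify the $\ell$--highest weight (or cyclic) modules, which are the quotients
of the local Weyl modules of \cite{CP2}.

The closest earlier work is that of Chari, Moura and Young \cite{CMY}, who
constructed self extensions of simple objects of $\cF$ and related them to
primality. For graded modules over a current algebra, Chari and Greenstein
\cite{CG} identified certain subcategories with categories of representations
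of quivers. For the blocks of category $\mathcal O$ the representation type was
determined in \cite{FNP}; there the finite, tame and wild cases all occur.

In this paper we solve the first problem in all untwisted types. We show that
every block of $\cF$ is \emph{strictly} wild: it contains the finite--dimensional
modules over any finitely generated algebra as a full exact subcategory. The
phenomenon is already present in the smallest subcategories studied in the
theory of monoidal categorification. The Hernandez--Leclerc category $\cC_\ell$
is strictly wild precisely when $\ell\ge 1$, although $\cC_1$ has only finitely
many prime simple objects.

We do not give a list of the $\ell$--highest weight modules. We prove instead
that any such list would contain a classification of the ideals of finite
colength in power series rings in any number of variables, even for
$\mathfrak{sl}_2$. More precisely, we identify certain moduli schemes of
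$\ell$--highest weight modules with nested Hilbert schemes. It follows that the
reduced moduli spaces satisfy a form of Murphy's law \cite{Vak}. Moreover every
projective variety parametrizes the quotients, with a given $q$--character, of
some $\ell$--highest weight module.

All of this comes from a single exchange relation $[M][M']=[A]+[B]$. We take
$n$ copies of $A$ and move their spectral parameters infinitesimally, to order
$n-1$, in the directions of the $n$--th roots of unity. The highest weight of
the tensor product does not change under this deformation. If one copy of $A$ is
replaced by $B$, the same deformation is uniserial of length $n$. The exchange
relation glues the two modules together, and the result is controlled by a
quiver with one arrow and one nilpotent loop. Deformations of the spectral
parameter are a standard tool (see \cite{Kas}, \cite{CMY}), and the role of
symmetric functions of the parameters is familiar from global Weyl modules
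\cite{CP2}.

\medskip

In Section \ref{main} we state the results and deduce them from Propositions
\ref{basic} and \ref{generic}. The first of these describes the module obtained
from an exchange relation and is proved in Section \ref{proofbasic}. The second
concerns tensor products of modules in general position and is proved in
Section \ref{proofgeneric}. Propositions, lemmas and corollaries are referred to
by the number of the subsection in which they appear.

\section{The main results}\label{main}

We write $\bz_+$ for the non--negative integers and $[1,m]$ for
$\{1,\dots,m\}$. The ground field $\kk$ is an algebraic closure of
$\mathbb C(q)$, where $q$ is an indeterminate. Algebras, schemes and functors
are over $\kk$, and modules over a $\kk$--algebra are finite--dimensional unless
they are families over a base ring.

\subsection{The category $\cF$}\label{catF}
Let $\g$ be a complex simple Lie algebra with Dynkin diagram $I$. Let $\bu$ be
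its quantum loop algebra, with Drinfeld generators $x^\pm_{i,r}$ ($r\in\bz$),
$h_{i,r}$ ($r\ne0$) and $k_i^{\pm1}$, for $i\in I$. We denote by $\cF$ the
category of finite--dimensional $\bu$--modules of type $1$. It is a rigid
monoidal category whose unit is the trivial module $\kk$. Its Grothendieck ring
$K_0(\cF)$ is commutative, and the class $[V]$ of an object carries the same
information as its $q$--character \cite{FR}.

A non--zero vector is \emph{$\ell$--highest} if it is killed by all $x^+_{i,r}$
and is an eigenvector for all $k_i$ and $h_{i,r}$. A module generated by such a
vector $v$ is an \emph{$\ell$--highest weight module}. In that case $v$ spans
its weight space, every other weight is smaller, and the module has a unique
maximal submodule.

The simple objects $L(\pi)$ of $\cF$ are $\ell$--highest weight modules. They
are indexed by the elements $\pi$ of the free abelian monoid on generators
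$\omega_{i,a}$, $i\in I$, $a\in\kk^\times$ \cite{CP1}. The modules
$L(\omega_{i,a})$ are called fundamental, and a simple module $L$ is called real
if $L\otimes L$ is simple. Every $\ell$--highest weight module with simple
quotient $L(\pi)$ is a quotient of the local Weyl module $W(\pi)$. The latter is
a suitably ordered tensor product of fundamental modules (see \cite{CP2},
\cite{Ch}, \cite{Kas}, \cite{BN}, \cite{CM}), so that
\begin{equation}\label{weyl}
[W(\omega_{i_1,a_1}\cdots\omega_{i_s,a_s})]
=[L(\omega_{i_1,a_1})]\cdots[L(\omega_{i_s,a_s})].
\end{equation}

\subsection{Strict wildness}\label{wild}
An abelian category is \emph{strictly wild} if it admits an exact and fully
faithful functor from the category of modules over the free algebra
$\kk\langle X_1,X_2\rangle$. It then admits such a functor from the modules over
any finitely generated algebra \cite{Br}. In particular it is wild, and every
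finite--dimensional algebra is the endomorphism algebra of one of its objects.

For simple objects $T,S$ of $\cF$, let $\cF(T,S)$ be the full subcategory of
modules whose composition factors are all isomorphic to $T$ or $S$.

\begin{defn}
An \emph{exchange datum} is a quadruple $(M,M',A,B)$ of simple objects of $\cF$
such that:
\begin{enumerate}
\item[(a)] $[M][M']=[A]+[B]$, and the highest weight of $A$ is the sum of those
of $M$ and $M'$;
\item[(b)] $M$ is real, and $A^{\otimes k}$, $B\otimes A^{\otimes k}$,
$M'\otimes A^{\otimes k}$ are simple for all $k\in\bz_+$.
\end{enumerate}
\end{defn}

\begin{thm}\label{twild}
\begin{enumerate}
\item[(i)] For every exchange datum $(M,M',A,B)$, the category
$\cF(A^{\otimes 7},B\otimes A^{\otimes 6})$ is strictly wild.
\item[(ii)] Every block of $\cF$ contains simple objects $T,S$ such that
$\cF(T,S)$ is strictly wild. In particular $\cF$ is strictly wild for every $\g$.
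\end{enumerate}
\end{thm}

\begin{rem}
One simple object is never enough. A strictly wild category contains a
non--simple object with endomorphism algebra $\kk$, namely the image of a
non--split extension of two distinct one--dimensional
$\kk\langle X_1,X_2\rangle$--modules. On the other hand, a non--zero module whose
composition factors are all isomorphic has an endomorphism with simple image.
\end{rem}

\subsection{Monoidal categorifications}\label{moncat}
Let $\cC$ be a Serre subcategory of $\cF$ which contains $\kk$ and is closed
under tensor products. We say that $\cC$ is a monoidal categorification of a
cluster algebra if $K_0(\cC)$ is identified with that algebra in such a way that
each cluster monomial is the class of a simple object. Here cluster monomials
may involve the frozen variables.

The main examples are the Hernandez--Leclerc categories. Suppose that $\g$ is
simply laced and that $\xi:I\to\bz$ satisfies $|\xi(i)-\xi(j)|=1$ for adjacent
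$i,j$. For $\ell\in\bz_+$ let $\cC_\ell$ be the Serre subcategory generated by
the $L(\pi)$, where $\pi$ is a product of elements $\omega_{i,q^{\xi(i)+2k}}$
with $0\le k\le\ell$. It is a monoidal categorification of a cluster algebra
with $\ell|I|$ mutable vertices \cite{Qin}, \cite{KKOP2}. For $\ell=1$ see also
\cite{HL1}, \cite{HL2}, \cite{Nak} and, for arbitrary $\xi$ in type $A$,
\cite{BC}. When $\ell=0$ the statement says that all tensor products of the
modules $L(\omega_{i,q^{\xi(i)}})$ are simple.

\begin{cor}
If $\cC$ is a monoidal categorification of a cluster algebra with at least one
mutable vertex, then $\cC$ is strictly wild. The category $\cC_\ell$ is strictly
wild if and only if $\ell\ge1$.
\end{cor}

\begin{proof}
Take an exchange relation $xx'=a+b$. The elements $a,b$ are monomials in the
variables common to the two clusters involved. Hence $x^2$ and all elements
$a^kb^l$ and $x'a^kb^l$ are cluster monomials. After interchanging $a$ and $b$ if
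necessary, the simple objects with classes $x,x',a,b$ form an exchange datum.
Theorem \ref{twild}(i) now applies.

It remains to treat $\cC_0$. By the remark above, it suffices to show that an
extension $0\to L'\to E\to L\to0$ of non--isomorphic simple objects of $\cC_0$
splits. By \eqref{weyl}, the local Weyl modules attached to $L,L'$ and to their
duals are simple. Dualizing if necessary, we may assume that the highest weight
$\lambda$ of $L$ is not strictly smaller than that of $L'$. Then no weight of $E$
exceeds $\lambda$. The space $E_\lambda$ is either one--dimensional, or
two--dimensional with two different systems of eigenvalues for the $h_{i,r}$.
So the highest weight vector of $L$ lifts to an $\ell$--highest vector of $E$.
This vector generates a copy of $L$, and the extension splits.
\end{proof}

\subsection{Moduli of $\ell$--highest weight modules}\label{moduli}
For $V\in\cF$ let $\cA(V)$ be the image of $\bu$ in $\End_\kk(V)$. Choose
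orthogonal primitive idempotents $e_L\in\cA(V)$, one for each isomorphism class
of composition factors $L$ of $V$, with $e_LL\neq0$. Let $e$ be their sum. The
functor $Y\mapsto eY$ is an equivalence from $\cA(V)$--modules to
$e\cA(V)e$--modules, and $\dim e_LY$ is the multiplicity of $L$ in $Y$. We call
$(e\cA(V)e,\,eV)$ the \emph{basic pair} of $V$.

Let $\chi=\sum_Lc_L[L]$, the sum being over the same $L$. We denote by
$\Quot(V,\chi)$ the projective scheme whose points over a commutative algebra $C$
are the quotients $Q$ of the $\cA(V)\otimes C$--module $V\otimes C$ such that each
$e_LQ$ is projective of rank $c_L$ over $C$. This is a quiver Grassmannian, and
it can be computed from the basic pair.

Suppose that $\chi$ is the class of an $\ell$--highest weight module. Its simple
quotient $L(\pi)$ is determined by $\chi$, and we set
$$\cM(\chi)=\Quot(W(\pi),\chi).$$
An isomorphism between two quotients of $W(\pi)$ preserves the highest weight
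line, so isomorphic quotients have the same kernel. Thus the $\kk$--points of
$\cM(\chi)$ are exactly the isomorphism classes of $\ell$--highest weight modules
of class $\chi$.

For $m,n\ge1$ set
$$R_{m,n}=\kk[y_1,\dots,y_m]/(y_1^n,\dots,y_m^n),\qquad R_n=\kk[y]/(y^n).$$
Let $\Pi$ be a finite lattice and $d:\Pi\to\bz_+$ a function. The nested Hilbert
scheme $\Hilb^d(R_{m,n})$ has as $C$--points the families $(I_p)_{p\in\Pi}$ of
ideals of $R_{m,n}\otimes C$ such that the quotient by $I_p$ is projective of
rank $d(p)$ over $C$, and $I_p\subset I_{p'}$ whenever $p\le p'$.

\begin{thm}\label{tmod} Let $\g$ be arbitrary.
\begin{enumerate}
\item[(i)] Every non--empty scheme $\Hilb^d(R_{m,n})$ is isomorphic to
$\cM(\chi)$ for some $\chi$.
\item[(ii)] Every reduced projective scheme is isomorphic to
$\Quot(N,\chi)_\red$ for some $\ell$--highest weight module $N$ and some $\chi$.
\end{enumerate}
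\end{thm}

\subsection{}\label{murphy}
Following \cite{Vak}, two pointed schemes have the same \emph{singularity type}
if they are connected by a chain of smooth morphisms of pointed schemes.

\begin{cor}
\begin{enumerate}
\item[(i)] For all $m,d\ge1$ there is a class $\chi$ such that $\cM(\chi)_\red$
is the variety of ideals of colength $d$ in $\kk[[y_1,\dots,y_m]]$.
\item[(ii)] Let $Y$ be a reduced scheme of finite type over $\mathbb Q$ and let
$z\in Y(\kk)$. The singularity type of $(Y_\kk,z)$ occurs on $\cM(\chi)_\red$ for
some $\chi$.
\end{enumerate}
\end{cor}

\begin{proof}
An ideal of colength $d$ in the power series ring contains $y_1^d,\dots,y_m^d$.
So (i) is the case of Theorem \ref{tmod}(i) in which $\Pi$ has one element and
$n=d$.

For (ii) we use Mn\"ev's universality theorem for schemes \cite{LV}, in the
following form. There is a finite configuration $z'$ of distinct points and
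distinct lines in $\mathbb P^2(\kk)$ such that $(Y_\kk,z)$ has the singularity
type of $(Z,z')$. Here $Z$ is the closed subscheme of a product of copies of
$\mathbb P^2$ and its dual which is defined by the incidences holding in $z'$.
(In \cite{LV} four of the points are fixed; releasing them multiplies the scheme
locally by $\mathrm{PGL}_3$.) Add to the configuration three new
non--concurrent lines $l_1,l_2,l_3$ which contain none of the points. This
multiplies $Z$ by a smooth variety.

Let $\Pi$ consist of the points and the lines, ordered by incidence, together
with a least element $\hat0$ and a greatest element $\hat1$. Two points lie on at
most one line, so $\Pi$ is a lattice. Let $d$ take the values $4,3,2,1$ on
$\hat0$, the points, the lines and $\hat1$ respectively. Let $\fm$ be the maximal
ideal of $R=R_{3,2}$ and identify $\mathbb P^2$ with the space of lines in
$\fm/\fm^2$. Taking preimages of subspaces of $\fm/\fm^2$ gives a closed
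embedding $Z\to\Hilb^d(R)$.

Let $H^\circ\subset\Hilb^d(R)$ be the open set on which
$I_{l_1}\cap I_{l_2}\cap I_{l_3}$ has colength at least $4$. It contains $z'$. An
ideal of colength two in $R$ contains $\fm^2$. Hence at a $\kk$--point of
$H^\circ$ this intersection equals $\fm^2$. It contains $I_{\hat0}$, which has the
same colength, so $I_{\hat0}=\fm^2$ and the point lies in $Z$. Therefore
$(Z\cap H^\circ)_\red=H^\circ_\red$. A smooth morphism induces a smooth morphism
of reduced schemes, and (ii) follows from Theorem \ref{tmod}(i).
\end{proof}

\subsection{}\label{basic}
The proofs of the two theorems rest on two propositions. Let $\Lambda_n$ be the
algebra of linear operators on $\kk\oplus R_n$ of the form
$$(c,f)\longmapsto(\lambda c,\ gc+hf),\qquad\lambda\in\kk,\quad g,h\in R_n.$$
A $\Lambda_n$--module is the same as a triple $(D_0,D_1,\phi)$ consisting of a
vector space $D_0$, an $R_n$--module $D_1$ and an arbitrary linear map
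$\phi:D_0\to D_1$.

\begin{prop}
Let $(M,M',A,B)$ be an exchange datum and let $n\ge1$. Set $T=A^{\otimes n}$ and
$S=B\otimes A^{\otimes(n-1)}$. There is an $\ell$--highest weight module $P_n$
with $[P_n]=[T]+n[S]$ whose basic pair is $(\Lambda_n,\kk\oplus R_n)$, where
$e_TP_n=\kk$ and $e_SP_n=R_n$.
\end{prop}

This is proved in Section \ref{proofbasic}.

\subsection{}\label{generic}
Let $\Gamma=\{\pm q^k:k\in\bz\}$. For a union $\Sigma\subset\kk^\times$ of cosets
of $\Gamma$, let $\cF_\Sigma$ be the Serre subcategory generated by the $L(\pi)$,
where $\pi$ is a product of elements $\omega_{i,a}$ with $a\in\Sigma$. We use two
standard facts (see \cite{FM}, \cite{Ch}, \cite[Section 3.7]{HL1}). The category
$\cF_\Sigma$ is closed under tensor products and duals. If
$\Sigma_1\cap\Sigma_2=\emptyset$ and $L(\pi_j)\in\cF_{\Sigma_j}$, then
$L(\pi_1)\otimes L(\pi_2)\cong L(\pi_1\pi_2)$.

\begin{prop}
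Let $\Sigma_1,\dots,\Sigma_s$ be pairwise disjoint unions of cosets of $\Gamma$
and let $M_j,N_j\in\cF_{\Sigma_j}$. Then
\begin{enumerate}
\item[(i)] $\Hom_\bu(M_1\otimes\cdots\otimes M_s,\,N_1\otimes\cdots\otimes N_s)
=\bigotimes_j\Hom_\bu(M_j,N_j)$,
\item[(ii)] $\cA(M_1\otimes\cdots\otimes M_s)=\cA(M_1)\otimes\cdots\otimes\cA(M_s)$.
\end{enumerate}
\end{prop}

Statements of this kind are probably known to experts. We give a proof in
Section \ref{proofgeneric}.

\subsection{}\label{fund}
We need one exchange datum with $B=\kk$ for each $\g$.

\begin{lem}
Let $V$ be a fundamental module. Then $V^*$ is fundamental, and there is an
exchange datum of the form $(V,V^*,A,\kk)$.
\end{lem}

\begin{proof}
This is a combination of known results about the integer $\mathfrak d(M,M')$
which is attached in \cite{KKOP1} to a pair of simple modules. Duals of
fundamental modules are fundamental, fundamental modules are real, and
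$\mathfrak d(V,V^*)=1$; see \cite[Section 3]{KKOP3}. If $M,M'$ are real and
$\mathfrak d(M,M')=1$, then $M\otimes M'$ has length two
\cite[Proposition 4.7]{KKOP1}. Moreover each of its composition factors is real
and has a simple tensor product with $M$ and with $M'$ \cite[Section 2]{KKOP3}.

The trivial module is a composition factor of $V\otimes V^*$; let $A$ be the
other one. A tensor product of real simple modules is simple if the tensor
product of any two of its factors is simple \cite{H1}, \cite{KKOP1}. Hence
$A^{\otimes k}$ and $V^*\otimes A^{\otimes k}$ are simple.
\end{proof}

For $\mathfrak{sl}_2$ the module $V$ is two--dimensional and $A$ is
three--dimensional. In the remainder of this section we assume Propositions
\ref{basic} and \ref{generic} and prove Theorems \ref{twild} and \ref{tmod}.

\subsection{Proof of Theorem \ref{twild}}
Every $\cA(P_7)$--module is a subquotient of a direct sum of copies of $P_7$.
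Proposition \ref{basic} therefore gives an exact and fully faithful functor from
$\Lambda_7$--modules to $\cF(A^{\otimes7},B\otimes A^{\otimes6})$. For part (i) it
is enough to show that the category of $\Lambda_7$--modules is strictly wild.

Given a $\kk\langle X_1,X_2\rangle$--module $D$, set
$\eta_D=1+X_1y+X_2y^2\in\End_\kk(D)\otimes R_7$ and
$$F(D)=(D\oplus D,\ D\otimes R_7,\ \phi_D),\qquad
\phi_D(v,w)=v+y^3\eta_Dw.$$
Then $F$ is an exact and faithful functor, and we check that it is full. The maps
$\phi_D$ are injective. So a morphism $F(D)\to F(D')$ is the same as an element
$f\in\Hom_\kk(D,D')\otimes R_7$ which carries the image of $\phi_D$ into that of
$\phi_{D'}$. Applying $f$ to the vectors $\phi_D(v,0)$ we find that
$$f=f_0+y^3\eta_{D'}g,\qquad f_0,g\in\Hom_\kk(D,D').$$
The vectors $f\phi_D(0,w)$ have no constant term. Since $y^7=0$, there is
$h\in\Hom_\kk(D,D')$ with
$$y^3f_0\eta_D+y^6g=y^3\eta_{D'}h.$$
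The coefficients of $y^6$ and $y^3$ give $g=0$ and $h=f_0$. Those of $y^4$ and
$y^5$ say that $f_0$ commutes with $X_1$ and $X_2$. Hence $f=F(f_0)$, and (i) is
proved.

For (ii) let $L$ be a simple object of the given block. It lies in $\cF_\Sigma$
for a finite union of cosets $\Sigma$. Choose $a\notin\Sigma$ and $i\in I$, and
apply Lemma \ref{fund} to $V=L(\omega_{i,a})$. By Section \ref{generic}, the
functor $L\otimes-$ on $\cF_{a\Gamma}$ is exact, fully faithful and preserves
simplicity. So $L\otimes P_n$ is indecomposable for every $n\geq1$, with
composition factors $L\otimes A^{\otimes n}$ and $L\otimes A^{\otimes(n-1)}$. It
follows that all the modules $L\otimes A^{\otimes n}$ belong to the block of $L$.
By (i), the category $\cF(L\otimes A^{\otimes7},L\otimes A^{\otimes6})$ is
strictly wild. \qed

\subsection{Nested ideals}\label{nested}
Fix $m,n\ge1$ and a finite set $\Omega$. For $j\in[1,m]\sqcup\Omega$ choose
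fundamental modules $V_j$ whose spectral parameters lie in pairwise distinct
cosets of $\Gamma$. Let $(V_j,V_j^*,A_j,\kk)$ be the exchange data given by Lemma
\ref{fund}. Set $n_j=n$ for $j\in[1,m]$ and $n_j=1$ for $j\in\Omega$. Let
$P^{(j)}$ be the module which Proposition \ref{basic} attaches to the $j$--th datum
and the integer $n_j$, and set
$$\bP=\bigotimes_jP^{(j)}.$$
For $G\subset[1,m]$ and $J\subset\Omega$ let
$L(G,J)=\bigotimes_jA_j^{\otimes k_j}$, where $k_j=n_j-1$ if $j\in G\sqcup J$ and
$k_j=n_j$ otherwise. These modules are simple and pairwise non--isomorphic. They
are the composition factors of $\bP$, and $L(G,J)$ has multiplicity $n^{|G|}$.
Given a $\bz_+$--valued function $c$ on the lattice of subsets of $\Omega$, set
$$\chi_c=\sum_{J\subset\Omega}\Big(c(J)\,[L([1,m],J)]
+\sum_{G\subsetneq[1,m]}n^{|G|}\,[L(G,J)]\Big).$$

\begin{lem}
The module $\bP$ is an $\ell$--highest weight module. If $\bW$ is the local Weyl
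module which maps onto it, then
$$\Quot(\bW,\chi_c)=\Quot(\bP,\chi_c)\cong\Hilb^c(R_{m,n}).$$
\end{lem}

\begin{proof}
By Proposition \ref{generic}(ii), the tensor product of the highest weight
vectors of the $P^{(j)}$ generates $\bP$. It spans the highest weight space, so
it is $\ell$--highest. The same proposition shows that the basic pair of $\bP$ is
the tensor product of the pairs $(\Lambda_{n_j},\kk\oplus R_{n_j})$. In particular
the component of $\bP$ at $L(G,J)$ is $\bigotimes_{j\in G}R_n$, which is
$R_{m,n}$ when $G=[1,m]$.

Consider the kernel of a $C$--point of $\Quot(\bP,\chi_c)$. By the choice of
$\chi_c$, its components with $G\ne[1,m]$ vanish. Denote its component at
$L([1,m],J)$ by $I_J\subset R_{m,n}\otimes C$. The subspace $R_n$ of
$\kk\oplus R_n$ is stable under $\Lambda_n$, which acts on it through the
multiplication operators. So stability under the first $m$ tensor factors of the
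algebra means that each $I_J$ is an ideal. Stability under the factor
$\Lambda_1$ indexed by $j\in\Omega$ means that $I_J\subset I_{J\cup\{j\}}$ for
all $J$. This gives the isomorphism with $\Hilb^c(R_{m,n})$.

Let $K$ be the kernel of $\bW\to\bP$. Equation \eqref{weyl} and the relations
$[V_j][V_j^*]=[A_j]+1$ give
$$[K]=\prod_j([A_j]+1)^{n_j}-\prod_j\big([A_j]^{n_j}+n_j[A_j]^{n_j-1}\big).$$
So every composition factor $L$ of $K$ has the form $\bigotimes_jA_j^{\otimes k_j}$
with $k_j\le n_j-2$ for some $j$, and does not occur in $\chi_c$. If $Q$ is a
$C$--point of $\Quot(\bW,\chi_c)$, then $e_LQ=0$ for all such $L$. The subspaces
$e_LK$ generate $K$, and hence $K$ maps to zero in $Q$. This proves the equality.
\end{proof}

\subsection{Proof of Theorem \ref{tmod}(i)}
Apply Lemma \ref{nested} with $\Omega=\Pi$ and $c(J)=d(\bigvee J)$, where
$\bigvee J$ is the join of $J$ in $\Pi$. For $p\in\Pi$ let $J_p=\{p':p'\le p\}$,
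so that $\bigvee J_p=p$. Let $(I_J)$ be a $C$--point of $\Hilb^c(R_{m,n})$. If
$p=\bigvee J$, then $I_J\subset I_{J_p}$ and the two quotients are projective of
the same rank. Hence $I_J=I_{J_p}$. It follows that the assignments
$$(I_J)_{J\subset\Pi}\mapsto(I_{J_p})_{p\in\Pi},\qquad
(I_p)_{p\in\Pi}\mapsto(I_{\bigvee J})_{J\subset\Pi}$$
are mutually inverse isomorphisms between $\Hilb^c(R_{m,n})$ and
$\Hilb^d(R_{m,n})$. The latter is non--empty, so $\chi_c$ is the class of a
quotient of $\bW$. This quotient is non--zero because $L(\emptyset,\emptyset)$
occurs in $\chi_c$. Thus $\cM(\chi_c)=\Quot(\bW,\chi_c)\cong\Hilb^d(R_{m,n})$.
\qed

\subsection{Proof of Theorem \ref{tmod}(ii)}
We use a variant of the constructions by which Reineke \cite{Re} and Ringel
\cite{Ri} realize projective varieties as quiver Grassmannians. After a Veronese
embedding, we may assume that the given scheme $X$ is the reduced zero locus of
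a set of quadrics in the space $\mathbb P(H)$ of lines in a vector space $H$ of
dimension $r\ge2$.

Set $U=H\otimes H$. A basis of the second factor identifies $U$ with
$H^{\oplus r}$. Let $p_1,\dots,p_r:U\to H$ be the projections and set
$p_{r+1}=p_1+\cdots+p_r$. Put $K_j=\ker p_j$ for $j\le r+1$. Let $K_{r+2}$ be the
space of symmetric tensors which are annihilated by the quadrics. Thus a line
$\kk v$ belongs to $X$ if and only if $v\otimes v\in K_{r+2}$.

Apply Section \ref{nested} with $m=r^2$, $n=2$ and $\Omega=[1,r+2]$. Let $\fm$ be
the maximal ideal of $R=R_{m,2}$ and identify $U$ with the span of
$y_1,\dots,y_m$. Let $N$ be the quotient of $\bP$ defined by the nested ideals
$$I^0_\emptyset=\fm^2,\qquad I^0_{\{j\}}=K_j+\fm^2,\qquad
I^0_J=R\ \text{ for }|J|\ge2.$$
Let $c(J)$ be the colength of $I^0_J$, decreased by $r$ if $J=\emptyset$, by $1$
if $J=\{j\}$ with $j\le r+1$, and by $r-1$ if $J=\{r+2\}$. Then $\Quot(N,\chi_c)$
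is the closed subscheme of $\Hilb^c(R)$ on which $I_J\supset I^0_J$ for all $J$.

We have $\dim U\geq r$ and $\dim U/K_{r+2}\ge\binom r2\ge r-1$. So $c(J)\geq1$
for $|J|\le1$, and at a $\kk$--point the corresponding ideals $I_J$ lie in $\fm$.
It follows that $\Quot(N,\chi_c)_\red$ is the variety of tuples of subspaces
$$E\subset U,\qquad E_1,\dots,E_{r+1}\subset H,\qquad E_{r+2}\subset U/K_{r+2},$$
of dimensions $r$; $1,\dots,1$; $r-1$, such that each $E_j$ contains the image of
$E$ in $U/K_j$. Here $U/K_j$ is identified with $H$ by means of $p_j$ for
$j\le r+1$.

For such a tuple, $E\subset E_1\oplus\cdots\oplus E_r$ and the dimensions agree,
so equality holds. The condition for $j=r+1$ then forces $E_1=\cdots=E_{r+1}$.
Write $\kk v$ for this line, so that $E=v\otimes H$. The symmetric tensors in $E$
are the multiples of $v\otimes v$. Hence the image of $E$ in $U/K_{r+2}$ has
dimension $r-1$ if $\kk v\in X$, and dimension $r$ otherwise. We conclude that
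$\kk v\in X$ and that $E_{r+2}$ is this image.

Thus sending a tuple to $E_1$ is a bijective morphism $\Quot(N,\chi_c)_\red\to X$.
The map $v\otimes H\to U/K_{r+2}$ has constant rank on $X$, so the description
just given defines an inverse morphism. \qed

\section{Proof of Proposition \ref{basic}}\label{proofbasic}

We keep the notation of the proposition and write $R=R_n$. The highest weight
space of $M\otimes M'$ is one--dimensional. Hence the highest weight of $B$ is
strictly smaller than that of $A$, and the highest weight of $S$ is strictly
smaller than that of $T$.

\subsection{}\label{cyclic}
We use the following theorem of Kang, Kashiwara, Kim and Oh \cite{KKKO}. If $M$
is real and $N$ is simple, then $M\otimes N$ and $N\otimes M$ have simple heads
and simple socles, and the head of each is isomorphic to the socle of the other.

\begin{lem}
There is an exact sequence $0\to B\to E\to A\to0$ such that one of the modules
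$E\otimes A^{\otimes(n-1)}$, $A^{\otimes(n-1)}\otimes E$ is an $\ell$--highest
weight module.
\end{lem}

\begin{proof}
The module $N=M'\otimes A^{\otimes(n-1)}$ is simple. As $K_0(\cF)$ is
commutative, it is isomorphic to $A^{\otimes(n-1)}\otimes M'$. We have
$[M][N]=[T]+[S]$. By the theorem, one of $M\otimes N$ and $N\otimes M$ has head
$T$. Call it $X$. A highest weight vector of $X$ has non--zero image in the head,
so it generates $X$.

Now $X$ is either $E\otimes A^{\otimes(n-1)}$ with $E=M\otimes M'$, or
$A^{\otimes(n-1)}\otimes E$ with $E=M'\otimes M$. If $A$ were a submodule of $E$,
then $T$ would be a proper submodule of $X$ containing the highest weight vector.
This is impossible. Hence $B$ is a submodule of $E$, with quotient $A$.
\end{proof}

We write the proof for $X=E\otimes A^{\otimes(n-1)}$. In the other case one
reverses the order of the factors in each of the tensor products below.

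\subsection{}\label{deform}
Grade $\bu$ by giving $x^\pm_{i,r}$ and $h_{i,r}$ degree $r$, and $k_i$ degree
zero. Let $C$ be a commutative algebra and $u\in C^\times$. For $V\in\cF$ let
$V_u$ be the space $V\otimes C$, on which an element $x\in\bu$ of degree $r$ acts
as $x\otimes u^r$. The functor $V\mapsto V_u$ is exact. The action of $\bu$ is
$C$--linear, so we can form tensor products of such modules over $C$.

For a simple module $L=L(\pi)$ let $h_{i,r}(L)$ be the eigenvalue of $h_{i,r}$ on
its highest weight vector. Up to a non--zero factor depending only on $i$ and $r$,
it is the sum of the $a^r$ over the factors $\omega_{i,a}$ of $\pi$. Consequently
these eigenvalues determine $L$. They are additive on tensor products of highest
weight vectors \cite{CP1}.

\begin{lem}
Let $L_1,\dots,L_n$ be simple and let $u_1,\dots,u_n\in C^\times$. The highest
weight space of $(L_1)_{u_1}\otimes_C\cdots\otimes_C(L_n)_{u_n}$ is free of rank
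one over $C$, and $h_{i,r}$ acts on it as multiplication by
$\sum_jh_{i,r}(L_j)u_j^r$.
\end{lem}

\begin{proof}
The first assertion is clear. By base change it suffices to prove the second when
$C=\kk[u_1^{\pm1},\dots,u_n^{\pm1}]$. Then $h_{i,r}$ acts by a Laurent polynomial.
By additivity, this polynomial has the stated value at every point of
$(\kk^\times)^n$.
\end{proof}

\subsection{}\label{twomodules}
Let $\zeta$ be a primitive $n$--th root of unity and set
$u_j=\exp(\zeta^{j-1}y)\in R^\times$ for $j\in[1,n]$. The sum
$\sum_j\zeta^{(j-1)k}$ vanishes for $0<k<n$, and $y^n=0$. Hence
\begin{equation}\label{powersum}
u_1^r+\cdots+u_n^r=n\qquad\text{for all }r\in\bz.
\end{equation}
Set $\widetilde A=A_{u_2}\otimes_R\cdots\otimes_RA_{u_n}$, which is $R$ if $n=1$,
and
$$\widetilde S=B_{u_1}\otimes_R\widetilde A,\qquad
\widetilde X=E_{u_1}\otimes_R\widetilde A,\qquad
\widetilde T=A_{u_1}\otimes_R\widetilde A.$$
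These are objects of $\cF$ which are free over $R$. They form an exact sequence
\begin{equation}\label{ses}
0\to\widetilde S\to\widetilde X\to\widetilde T\to0,
\end{equation}
whose reduction modulo $y$ is $0\to S\to X\to T\to0$. Filtering by powers of $y$
gives $[\widetilde S]=n[S]$ and $[\widetilde T]=n[T]$.

\begin{lem}
\begin{enumerate}
\item[(i)] Every non--zero vector in the highest weight space of $\widetilde T$
is $\ell$--highest and generates a copy of $T$.
\item[(ii)] The only $\bu$--submodules of $\widetilde S$ are the
$y^k\widetilde S$, $0\le k\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{deform} and \eqref{powersum}, the element $h_{i,r}$ acts on the
highest weight space of $\widetilde T$ by the scalar $nh_{i,r}(A)$. So a non--zero
vector of this space is $\ell$--highest. The submodule which it generates has a
one--dimensional highest weight space, and all its composition factors are
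isomorphic to $T$. It therefore has length one, which proves (i).

On the highest weight space of $\widetilde S$, which we identify with $R$, the
element $h_{i,r}$ acts as multiplication by
$$nh_{i,r}(A)+\big(h_{i,r}(B)-h_{i,r}(A)\big)\exp(ry).$$
As $A\not\cong B$, there exist $i$ and $r\ne0$ with $h_{i,r}(B)\ne h_{i,r}(A)$. For
this choice the displayed element generates the algebra $R$. Hence a submodule
$Y$ of $\widetilde S$ meets the highest weight space in an ideal $y^kR$.

A module whose composition factors are all isomorphic to $S$ is generated by its
highest weight space, since the quotient by the submodule so generated has no
composition factor $S$. Applying this to $Y$ and to $y^k\widetilde S$ gives
$Y=y^k\widetilde S$.
\end{proof}

\subsection{The module $P_n$}
The highest weight of $T$ is not a weight of $\widetilde S$. So \eqref{ses}
identifies the highest weight spaces of $\widetilde X$ and $\widetilde T$. Let $v$
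be a generator of the former as an $R$--module. By Lemma \ref{twomodules}(i) it is
$\ell$--highest. Set
$$P_n=\bu v\subset\widetilde X.$$
The same lemma shows that $P_n/(P_n\cap\widetilde S)\cong T$.

We claim that $P_n$ contains $\widetilde S$. If not, then
$P_n\cap\widetilde S\subset y\widetilde S$ by Lemma \ref{twomodules}(ii). The
reduction map $P_n\to\widetilde X/y\widetilde X=X$ then factors through $T$. But
this map is surjective by Lemma \ref{cyclic}, and $X$ has length two. The claim
follows, and we have an exact sequence
$$0\to\widetilde S\to P_n\to T\to0.$$
In particular $[P_n]=[T]+n[S]$, and $\widetilde S$ is the unique maximal submodule
of $P_n$.

\subsection{The basic pair of $P_n$}
Write $\cA=\cA(P_n)$ and $e=e_T+e_S$. The algebra $e\cA e$ acts faithfully on
$eP_n$. The space $e_TP_n$ is one--dimensional, and we identify it with $\kk$.
The space $e_SP_n=e_S\widetilde S$ has dimension $n$. It is an $R$--module, since
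the actions of $R$ and $\bu$ on $\widetilde S$ commute. Its reduction modulo $y$
is $e_SS$, which is one--dimensional. So it is free of rank one, and we identify
it with $R$.

We determine the four components of $e\cA e$. Clearly $e_T\cA e_T=\kk$. Since
$\widetilde S$ is a submodule and $e_T\widetilde S=0$, we have $e_T\cA e_S=0$. A
non--zero vector of $e_TP_n$ lies outside $\widetilde S$ and so generates $P_n$.
This gives $e_S\cA e_T=\Hom_\kk(\kk,R)$.

Finally, $e_S\cA e_S$ acts on $R$ by $R$--linear maps, so it is a unital subalgebra
$R'$ of $R$. The subspace $0\oplus R'$ of $\kk\oplus R$ is an $e\cA e$--submodule
of $e\widetilde S$. It therefore equals $eY$ for a submodule $Y$ of
$\widetilde S$. By Lemma \ref{twomodules}(ii) we get $R'=y^kR$ for some $k$, and
$1\in R'$ forces $R'=R$. Hence $e\cA e=\Lambda_n$, and the proposition is proved.
\qed

\section{Proof of Proposition \ref{generic}}\label{proofgeneric}

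The categories $\cF_\Sigma$ are closed under tensor products. By induction it is
therefore enough to treat the case $s=2$.

\subsection{}
By rigidity,
$$\Hom_\bu(M_1\otimes M_2,N_1\otimes N_2)\cong
\Hom_\bu(N_1^*\otimes M_1,\,N_2\otimes M_2^*).$$
The image of a morphism on the right hand side lies in both $\cF_{\Sigma_1}$ and
$\cF_{\Sigma_2}$. So its composition factors are trivial and its only weight is
zero. The algebra $\bu$ is generated by the $k_i^{\pm1}$ and by the affine
Chevalley generators, and the latter have non--zero weight. Hence the image is a
direct sum of trivial modules.

It follows that the right hand side is the space of linear maps from the
coinvariants of $N_1^*\otimes M_1$ to the invariants of $N_2\otimes M_2^*$. This
space is
$$\Hom_\bu(N_1^*\otimes M_1,\kk)\otimes\Hom_\bu(\kk,N_2\otimes M_2^*)
\cong\Hom_\bu(M_1,N_1)\otimes\Hom_\bu(M_2,N_2).$$
The natural map from the last space to $\Hom_\bu(M_1\otimes M_2,N_1\otimes N_2)$
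is injective. The dimensions agree, so it is bijective. This proves (i).

\subsection{}
Set $\cA_j=\cA(M_j)$ and $\cA=\cA_1\otimes\cA_2$. The coproduct gives a
homomorphism $\rho:\bu\to\cA$, and (ii) asserts that it is surjective. Every
$\cA_j$--module is a subquotient of a direct sum of copies of $M_j$, and so lies
in $\cF_{\Sigma_j}$. We regard $\cA$--modules as $\bu$--modules through $\rho$.

We first show that
\begin{equation}\label{full}
\Hom_\cA(Y,Z)=\Hom_\bu(Y,Z)\qquad\text{for all $\cA$--modules $Y,Z$.}
\end{equation}
By (i) this holds when $Y=\cA_1\otimes\cA_2$ and
$Z=\Hom_\kk(\cA_1,\kk)\otimes\Hom_\kk(\cA_2,\kk)$. These are a projective generator
and an injective cogenerator for $\cA$. Both sides of \eqref{full} are left exact
in each variable. The general case follows by choosing a presentation of $Y$ and
a copresentation of $Z$.

Next we show that a $\bu$--submodule $N$ of an $\cA$--module $Y$ is stable under
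$\cA$. We use induction on $\dim N$ and may assume that $N\ne0$. A simple
$\cA$--module is a tensor product of simple modules for $\cA_1$ and $\cA_2$. By
the facts recalled in Section \ref{generic}, it is simple over $\bu$. The
Jordan--H\"older theorem then shows that a simple $\bu$--submodule $N_0$ of $N$ is
the image of a $\bu$--linear map from a simple $\cA$--module to $Y$. By
\eqref{full}, $N_0$ is stable under $\cA$. The inductive hypothesis applies to
$N/N_0\subset Y/N_0$ and shows that $N$ is stable as well.

Take $Y=\cA$ and $N=\rho(\bu)$. Then $\rho(\bu)$ is a left ideal of $\cA$
containing $1$, and (ii) follows. \qed

\end{document}
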